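\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ph}{\varphi}
\newcommand{\topic}[1]{\par\medskip\noindent\emph{#1.}\ }

\begin{document}

\title[The Penrose inequality in $2+1$ dimensions]{Boost gauges and the Penrose inequality with angular momentum in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Penrose inequality with angular momentum in $2+1$ dimensions. For asymptotically hyperbolic initial data obeying the dominant energy condition, the length needed to enclose a trapped boundary is at most the horizon length of the rotating BTZ black hole with the same mass and angular momentum. The bound is sharp and requires no symmetry, maximality, or topological hypothesis. The proof uses a gauge fixing resembling that behind the time flat surfaces of Bray and Jauregui, with a constrained minimization in place of a flow.
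\end{abstract}

\maketitle

\section{Introduction}

A basic expectation in general relativity, going back to Penrose \cite{Pen}, is that a black hole can be no larger than the stationary black hole with the same conserved charges. For versions with a negative cosmological constant, see \cite{GPP, IO}. In $2+1$ dimensions, with $\Lambda=-1$, the stationary black holes are those of Ba\~nados, Teitelboim, and Zanelli (BTZ) \cite{BTZ}. The one with mass $m$ and angular momentum $j$ has a horizon of length $\pi(\sqrt{m+j}+\sqrt{m-j})$, so this number should bound the size of every black hole with those charges. Equivalently, black hole entropy should never exceed the value given by Cardy's formula \cite{Str}.

In $3+1$ dimensions, the time-symmetric Penrose inequality was proved by Huisken and Ilmanen \cite{HI} and by Bray \cite{Bray}. Recent preprints treat general initial data in spatial dimensions at least three \cite{OA1}, anti-de Sitter asymptotics in spatial dimension three \cite{OA2}, and the Kerr--Newman bound \cite{OA3}. These bounds either omit angular momentum or assume axisymmetry.

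In $2+1$ dimensions, the time-symmetric case follows from the Gauss--Bonnet formula for parallel curves (see \cite{HWX} for a related quasi-local estimate). Spherically symmetric data are treated in \cite{KMM}, and collapsing null shells by Bengtsson and Jakobsson \cite{BeJ}. For general data, spinor methods bound the mass from below in terms of the angular momentum \cite{CCQW, MRS}, but those bounds do not involve the size of the horizon. To our knowledge, the inequality for general data has been open even when $j=0$. Our main result proves it.

\begin{theorem}
\label{thm_main}
Let $(M,g,k)$ be a two-dimensional asymptotically hyperbolic initial data set, with mass $m$ and angular momentum $j$, that obeys the dominant energy condition. Suppose $\Sigma=\partial M$ is nonempty and each of its components is weakly trapped. Let $L_{\min}$ be the infimum of the lengths of closed curves freely homotopic to the circle at infinity. Then $m\geq |j|$ and
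\begin{equation}
\label{eqn_main}
L_{\min}\leq \pi\left(\sqrt{m+j}+\sqrt{m-j}\right).
\end{equation}
\end{theorem}

The terminology is defined in section \ref{sec_setup}. The surface $M$ may have any genus and any number of boundary components, and the matter may carry angular momentum.

\begin{remark}
Equality holds for the constant time slice of the BTZ exterior, for every $m>|j|$. A curve homotopic to the circle at infinity separates $\Sigma$ from infinity, so (\ref{eqn_main}) also bounds the least length of a collection of curves enclosing $\Sigma$. If $r=L_{\min}/2\pi$ satisfies $r^2\geq |j|/2$, then (\ref{eqn_main}) takes the familiar form
$$m\geq r^2+\frac{j^2}{4r^2}.$$
\end{remark}

Theorem \ref{thm_main} is the limit of a quasi-local inequality. Below, $\theta_\pm$ are the null expansions of a curve, $\tau$ is its torsion, and $\vec H$ is its mean curvature vector.

\begin{theorem}
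\label{thm_local}
Let $(\Omega,g,k)$ be a compact two-dimensional initial data set obeying the dominant energy condition, with $\partial\Omega=C\sqcup\Sigma$. Suppose $\Sigma$ is nonempty with weakly trapped components, and $C$ is a closed curve on which $\theta_\pm>0$ and $|\tau|<1$. Then both numbers
$$Q_\pm=\left(|C|\pm\int_C\tau\,ds\right)^2-\left(\int_C|\vec H|\,ds\right)^2$$
are nonnegative, and the infimum of the lengths of closed curves freely homotopic to $C$ is at most $\frac12\big(\sqrt{Q_+}+\sqrt{Q_-}\big)$.
\end{theorem}

Our argument has a parallel in the work of Bray and Jauregui \cite{BJ}, which builds on that of Malec, Mars, and Simon \cite{MMS}. They found that the only term of indefinite sign in the variation of the spacetime Hawking mass, under an outward-spacelike uniformly area expanding flow, is a divergence of the connection 1-form of the normal bundle. Such a divergence can be removed by boosting the normal frame through an angle that solves a Poisson equation. On \emph{time flat} surfaces, where the resulting frame is that of $\vec H$, the mass is nondecreasing under every such flow. They also observed that in $2+1$ dimensions, time flat means constant torsion.

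We use a nonlinear equation for the boost. Its periodic solutions define a quasi-local quantity $\cL(\gamma)$, whose variation (Theorem \ref{thm_variation}) has no divergence term for any normal speed. The analogue of the time flat condition is a pair of inequalities, which define the \emph{admissible} curves. The advantage is that inequalities survive when a small piece of a curve is pushed inward, so no flow is needed.

The following picture motivates the proof. A closed curve $\gamma$ singles out a BTZ spacetime, and $\cL(\gamma)$ is the length of its horizon. Where $\gamma$ lies outside that horizon, pushing $\gamma$ inward across matter can only decrease $\cL$. A curve that can be pushed no further should therefore run along its own horizon and have length at most $\cL(\gamma)$.

Several other ingredients have precedents. Our transport equations express the two $SL(2,\R)$ connections of three-dimensional gravity \cite{AT, Wit}. For $\Lambda=0$, the fact that holonomy is monotone under the dominant energy condition was used by Carroll, Farhi, Guth, and Olum \cite{CFGO} and by Menotti and Seminara \cite{MS}. Lemma \ref{lemma_compare} is a version of the argument of Milnor \cite{Mil} and Wood \cite{Wood}. We prove everything we use from these sources.

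\topic{Outline} Section \ref{sec_setup} fixes notation. Section \ref{sec_gauge} introduces the gauge condition and compares the holonomies of nested curves. In section \ref{sec_variation} we define $\cL$ and compute its variation. Section \ref{sec_admissible} contains the minimization argument and the proofs of Theorems \ref{thm_main} and \ref{thm_local}. Section \ref{sec_discussion} discusses what remains open, and two computations are deferred to an appendix.

\section{Setup}
\label{sec_setup}

An \emph{initial data set} is a connected, oriented surface, possibly with boundary, together with a smooth Riemannian metric $g$ and a smooth symmetric 2-tensor $k$. We think of $k(X,Y)$ as $\langle\nabla_X\vec n,Y\rangle$, where $\vec n$ is the future unit normal in a spacetime with $\Lambda=-1$. With $K$ the Gauss curvature, the energy and momentum densities are
$$\mu=K+\det k+1,\qquad J=\operatorname{div}k-d(\operatorname{tr}k).$$
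The \emph{dominant energy condition}, assumed throughout, is $\mu\geq|J|$.

\topic{Geometry of curves} Curves are oriented, and $|\gamma|$ is the length of $\gamma$. We write $T$ for the unit tangent and $\nu$ for the unit normal pointing to the right, so that $(\nu,T)$ is positively oriented. We call $\nu$ outward. Define $\kappa$ by $\nabla_T\nu=\kappa T$, and set
$$\theta_\pm=\kappa\pm k(T,T),\qquad \tau=k(T,\nu).$$
If $\theta_\pm>0$, the spacetime mean curvature vector is spacelike and $|\vec H|=\sqrt{\theta_+\theta_-}$. The connection 1-form that \cite{BJ} associates to $\nu$ is $-\tau\,ds$.

The outer boundary $C$ is oriented so that $\nu$ points out of the surface, and the inner boundary $\Sigma$ so that $\nu$ points into it. A component of $\Sigma$ is \emph{weakly trapped} if $\theta_+\leq0$ everywhere on it, or $\theta_-\leq0$ everywhere on it. It is \emph{strictly trapped} if one of these holds with strict inequality.

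\topic{Mass and angular momentum} We call $(M,g,k)$ \emph{asymptotically hyperbolic} if the complement of a compact set has coordinates $(r,\psi)\in(r_0,\infty)\times\R/2\pi\Z$ in which
$$|g-g_0|+|\nabla^{g_0}g|+|k|=O(r^{-d}),\qquad g_0=r^{-2}dr^2+r^2d\psi^2,$$
for some $d>1$, with norms taken in $g_0$, and in which the limits
\begin{equation}
\label{eqn_charges}
m=\lim_{r\to\infty}\frac r\pi\int_{C_r}(1-\kappa)\,ds,\qquad j=\lim_{r\to\infty}\frac r\pi\int_{C_r}\tau\,ds
\end{equation}
over the coordinate circles $C_r$ exist. These are the usual Hamiltonian charges in Brown--York form, normalized to be the parameters of the BTZ metric. The charges can depend on the chart \cite{CCQW}. Theorem \ref{thm_main} holds in every such chart.

\section{Boost gauges and their holonomy}
\label{sec_gauge}

In this section we choose a normal frame along a curve by solving an ordinary differential equation, and then compare the solutions on different curves. Here $(\Omega,g,k)$ is compact with nonempty boundary.

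\topic{The gauge condition} Along a smooth curve, boost $\nu$ to $\bar\nu=\cosh\beta\,\nu+\sinh\beta\,\vec n$. The torsion and the mean curvature in the new direction are
$$\bar\tau=\tau+\beta',\qquad \bar H=\tfrac12\left(e^{\beta}\theta_++e^{-\beta}\theta_-\right).$$
The gauge of Bray and Jauregui makes $\bar\tau$ constant. We impose instead one of the two conditions
\begin{equation}
\label{eqn_gauge}
\bar\tau=\pm(\bar H-1).
\end{equation}
The substitution $\tan(\ph/2)=\pm e^{-\beta}$ turns (\ref{eqn_gauge}) into
\begin{equation}
\label{eqn_angle}
\ph'=-\kappa-k(T,T)\cos\ph+(\tau\pm1)\sin\ph,
\end{equation}
which makes sense for all $\ph\in\R$, including the values that represent infinite boosts.

\topic{Transport along paths} Fix a positively oriented orthonormal frame $e_1,e_2$ on $\Omega$. Put $\omega=\langle\nabla e_1,e_2\rangle$ and $e(\ph)=\cos\ph\,e_1+\sin\ph\,e_2$. Along any Lipschitz path $c$, consider
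\begin{equation}
\label{eqn_transport}
\ph'=F^\pm(\ph):=-\omega(c')\pm\langle c',e(\ph)\rangle-k\big(c',e(\ph+\tfrac\pi2)\big).
\end{equation}
On a smooth curve this is (\ref{eqn_angle}), with angles measured from $e_1$ rather than from $\nu$.

Let $P_c^\pm:\R\to\R$ send the initial value of a solution to its final value. Since $F^\pm$ is a trigonometric polynomial of degree one, $P^\pm_c$ lies in the group $G$ of increasing lifts to $\R$ of M\"obius transformations of the circle $\R/2\pi\Z$. Elements of $G$ commute with translation by $2\pi$, and we order them pointwise. Equation (\ref{eqn_transport}) is linear in $c'$, so solutions converge when paths converge uniformly with bounded Lipschitz constants. We omit the sign $\pm$ from statements that hold for each sign.

\begin{lemma}
\label{lemma_curvature}
Let $c_\lambda:[0,1]\to\Omega$ be a smooth variation of a piecewise smooth path with fixed endpoints. For solutions of (\ref{eqn_transport}) with a fixed initial value,
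\begin{equation}
\label{eqn_curvature}
\frac{\partial\ph(1)}{\partial\lambda}=\int_0^1\frac{\partial\ph(1)}{\partial\ph(s)}\Big(\mu+J\big(e(\ph(s))\big)\Big)\,dA(\partial_\lambda c,\partial_sc)\,ds.
\end{equation}
In particular, $P_c\geq\id$ if $c$ is the piecewise smooth boundary of a disk lying on its left.
\end{lemma}

The proof is in the appendix. It is important that the source $\mu+J(e(\ph))$ is the same for both signs.

\topic{Holonomy} For a piecewise smooth simple closed curve $\gamma$ with a base point, let $n(\gamma)$ be the rotation index, relative to $e_1$, of a smooth curve isotopic to $\gamma$. The \emph{holonomy} of $\gamma$ is
$$h_\gamma=P_\gamma-2\pi n(\gamma)\in G.$$
For smooth $\gamma$, this is the period map of (\ref{eqn_angle}), up to a shift in the origin of angles. Moving the base point conjugates $h_\gamma$ by transport along $\gamma$.

We call $\ph$ a \emph{forward point} of $h\in G$ if $h(\ph)\geq\ph$. The right side of (\ref{eqn_angle}) equals $-\theta_+$ at $\ph=0$ and $-\theta_-$ at $\ph=\pi$. Hence, on a weakly trapped curve, one of the directions $\nu,-\nu$ is a forward point of both $h^+$ and $h^-$. On a strictly trapped curve, both holonomies move this direction strictly forward.

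\begin{lemma}
\label{lemma_compare}
Let $D$ be a compact connected subsurface of $\Omega$, or a connected finite cover of one, with piecewise smooth boundary curves $\gamma,\Gamma_1,\dots,\Gamma_l$. Orient them so that $D$ lies on the left of $\gamma$ and on the right of each $\Gamma_i$. Suppose each $h_{\Gamma_i}$ has a forward point. Then:
\begin{enumerate}
\item[(a)] $h_\gamma\geq P_\sigma h_{\Gamma_1}P_\sigma^{-1}$ for every simple arc $\sigma$ crossing $D$ from $\Gamma_1$ to $\gamma$, with base points at the ends of $\sigma$;
\item[(b)] $h_\gamma\geq\id-2\pi$, also when $l=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in G$, the displacement $h-\id$ has oscillation less than $2\pi$. Therefore an element with a forward point is at least $\id-2\pi$, and a commutator is at least $\id-4\pi$.

Let $D$ have genus $\mathfrak g$. Cut $D$ into a disk along a system of arcs that includes $\sigma$ in case (a). By Lemma \ref{lemma_curvature}, $P_\gamma$ is at least a product of $\mathfrak g$ commutators and of one conjugate of each $P_{\Gamma_i}$, the first being $P_\sigma P_{\Gamma_1}P_\sigma^{-1}$. The Poincar\'e--Hopf theorem gives $n(\gamma)-\sum n(\Gamma_i)=1-2\mathfrak g-l$. Thus, for $l\geq1$,
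$$h_\gamma\geq P_\sigma h_{\Gamma_1}P_\sigma^{-1}-2\pi(l-1)-4\pi\mathfrak g-2\pi(1-2\mathfrak g-l)=P_\sigma h_{\Gamma_1}P_\sigma^{-1}.$$
This proves (a), and also (b) for $l\geq1$. For $l=0$ we get $h_\gamma\geq\id-4\pi\mathfrak g-2\pi(1-2\mathfrak g)=\id-2\pi$.
\end{proof}

\section{Variation of the BTZ length}
\label{sec_variation}

Call $h\in G$ \emph{hyperbolic} if it has exactly two fixed points modulo $2\pi$. This is an open condition. Modulo $2\pi$, the forward points then form an interval $I=[b,a]$ with $0<a-b<2\pi$, and
$$\ell:=-\log h'(a)=\log h'(b)>0.$$
An element of $G$ that moves some point strictly forward and another strictly backward is hyperbolic.

\begin{definition}
A closed curve $\gamma$ is \emph{hyperbolic} if $h_\gamma^+$ and $h^-_\gamma$ are hyperbolic. Its \emph{BTZ length} is then
$$\cL(\gamma)=\tfrac12(\ell_++\ell_-).$$
\end{definition}

As the base point $\gamma(s)$ moves, the intervals $I_\pm(s)=[b_\pm(s),a_\pm(s)]$ move with it, and their endpoints solve (\ref{eqn_transport}). We write
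$$\rho_\pm=\tfrac12(a_\pm-b_\pm),\qquad z_\pm=\tfrac12(a_\pm+b_\pm)$$
for their radii and centers.

\begin{theorem}
\label{thm_variation}
Let $\gamma_\lambda$ be a variation through piecewise smooth hyperbolic curves, with outward normal speed $N$. Then
$$\frac{d}{d\lambda}\cL(\gamma_\lambda)=\frac12\int_{\gamma_\lambda}N\left[\mu\,(\cot\rho_++\cot\rho_-)+J\left(\frac{e(z_+)}{\sin\rho_+}+\frac{e(z_-)}{\sin\rho_-}\right)\right]ds.$$
\end{theorem}

\begin{proof}
By (\ref{eqn_curvature}), the variation of the holonomy is the superposition of the vector fields $N\big(\mu+J(e(\ph))\big)\partial_\ph\,ds$, inserted at the points $\gamma(s)$. Since $\ell$ is invariant under conjugation, each contribution may be computed with $\gamma(s)$ as the base point.

So compose a hyperbolic $h$ with the flow of $Z(\ph)\partial_\ph$, where $Z(\ph)=Z_0+\langle V,e(\ph)\rangle$. We claim that $\ell$ changes at the rate
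$$\frac{Z_0\cos\rho+\langle V,e(z)\rangle}{\sin\rho}.$$
Both sides are linear in $Z$, so it is enough to check a basis. For $Z=1-\cos(\ph-a)$, the flow fixes $a$ with derivative one, and both sides vanish. The same holds with $b$ in place of $a$. For $Z=\cos(\ph-z)-\cos\rho$, the flow fixes $a$, and both sides equal $-Z'(a)=\sin\rho$. Adding the results for the two signs proves the formula.
\end{proof}

We say that $\gamma$ is \emph{separated} at $s$ if $I_+(s)$ and $I_-(s)$ have disjoint interiors modulo $2\pi$. We then always choose representatives with
\begin{equation}
\label{eqn_order}
b_-<a_-\leq b_+<a_+\leq b_-+2\pi.
\end{equation}

\begin{corollary}
\label{cor_monotone}
If $N\leq0$, and $\gamma_\lambda$ is separated wherever $N\neq0$, then $\cL(\gamma_\lambda)$ is nonincreasing.
\end{corollary}

\begin{proof}
By (\ref{eqn_order}), $\rho_++\rho_-\leq z_+-z_-\leq2\pi-\rho_+-\rho_-$. Hence $\cot\rho_++\cot\rho_-\geq0$, and
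\begin{align*}
\left|\frac{e(z_+)}{\sin\rho_+}+\frac{e(z_-)}{\sin\rho_-}\right|^2&\leq\frac1{\sin^2\rho_+}+\frac1{\sin^2\rho_-}+\frac{2\cos(\rho_++\rho_-)}{\sin\rho_+\sin\rho_-}\\
&=(\cot\rho_++\cot\rho_-)^2.
\end{align*}
Since $\mu\geq|J|$, the bracket in Theorem \ref{thm_variation} is nonnegative.
\end{proof}

Next we use the gauge (\ref{eqn_gauge}) to estimate $\cL$ on the outer boundary.

\begin{proposition}
\label{prop_outer}
In the setting of Theorem \ref{thm_local}, suppose the components of $\Sigma$ are strictly trapped. Then $C$ is hyperbolic and $\ell_\pm^2\leq Q_\pm$. With angles measured from $\nu$, we have $I_+\subset(0,\pi)$ and $I_-\subset(-\pi,0)$ at every point of $C$.
\end{proposition}

\begin{proof}
Since $\kappa>|k(T,T)|$ and $|\tau|<1$, the right side of (\ref{eqn_angle}) is negative on $[-\pi,0]$ for the upper sign, and on $[0,\pi]$ for the lower sign. So $h^\pm_C$ moves every point of the corresponding interval strictly backward. By Lemma \ref{lemma_compare}(a), it moves some other point strictly forward. Thus $C$ is hyperbolic and $I_\pm$ lie where claimed.

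It follows that $a_\pm$ corresponds to a finite, periodic solution $\beta$ of (\ref{eqn_gauge}). Put
$$X=\frac12\int_Ce^\beta\theta_+\,ds,\qquad Y=\frac12\int_Ce^{-\beta}\theta_-\,ds.$$
Integrating (\ref{eqn_gauge}) gives $X+Y=|C|\pm\int_C\tau\,ds$. Linearizing it at $\beta$ gives $\ell_\pm=|X-Y|$. By the Cauchy--Schwarz inequality, $4XY\geq(\int_C|\vec H|\,ds)^2$. Therefore $\ell_\pm^2=(X+Y)^2-4XY\leq Q_\pm$.
\end{proof}

\begin{remark}
Equality holds for both signs exactly when $C$ is time flat with $|\vec H|$ constant. Indeed, equality in Cauchy--Schwarz says that $\bar\nu$ is a constant boost of $-\vec H/|\vec H|$. By (\ref{eqn_gauge}), this makes $(1\pm\bar\tau)/|\vec H|$ constant, and the converse is immediate. On the circles of symmetry in a BTZ exterior, $Q_\pm=4\pi^2(m\pm j)$, which explains the name of $\cL$.
\end{remark}

\section{Admissible curves}
\label{sec_admissible}

We now introduce the class of curves over which we minimize.

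\begin{definition}
A hyperbolic curve is \emph{admissible} if it is separated at every point and
\begin{equation}
\label{eqn_cone0}
\left\langle\nu,e\left(\tfrac12(\ph_++\ph_-)\right)\right\rangle\geq0\qquad\text{for all }\ph_\pm\in I_\pm
\end{equation}
wherever $\nu$ is defined.
\end{definition}

Both conditions persist at a point if the intervals $I_\pm$ there are replaced by subintervals. By Proposition \ref{prop_outer}, $C$ is admissible when $\Sigma$ is strictly trapped.

Along an admissible curve, write $T=e(t)$, and define $u,v,x,y$ by
$$a_\pm=u\pm x,\qquad b_\pm=v\pm y.$$
Then $x,y\in(0,\pi)$ and $u-v=\rho_++\rho_-\leq\pi$. The midpoints in (\ref{eqn_cone0}) fill the interval $[v,u]$, so that condition reads
\begin{equation}
\label{eqn_cone}
u\leq t\leq v+\pi.
\end{equation}
Set
$$p=\frac{\cos(t-u)}{\sin x},\qquad q=-\frac{\cos(t-v)}{\sin y},\qquad w=\log\frac{\sin x\,\sin y}{\sin\rho_+\sin\rho_-}.$$
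In the appendix we show that, with respect to arclength,
\begin{equation}
\label{eqn_pq}
\cL(\gamma)=\int_\gamma p\,ds,\qquad w'=p-q.
\end{equation}
Ptolemy's identity
$$\sin x\,\sin y=\sin\rho_+\sin\rho_-+\sin\frac{b_+-a_-}2\,\sin\frac{a_+-b_-}2$$
shows that $w\geq0$, with equality exactly where $a_-=b_+$ or $a_+=b_-+2\pi$. Where $w>0$, the closed intervals $I_\pm$ are disjoint modulo $2\pi$, and $u<v+\pi$. In the picture of the introduction, $\{w=0\}$ is the part of the curve that lies on its horizon.

\begin{theorem}
\label{thm_short}
In the setting of Theorem \ref{thm_local}, suppose the components of $\Sigma$ are strictly trapped. Then some Lipschitz closed curve $\gamma$ freely homotopic to $C$ satisfies $|\gamma|\leq\cL(C)$.
\end{theorem}

The proof has five steps.

\topic{Step 1: a minimizing sequence} Let $\cA$ be the set of admissible, piecewise smooth, simple closed curves $\Gamma\subset\Omega\setminus\Sigma$ that are isotopic to $C$ and satisfy $\cL(\Gamma)\leq\cL(C)$. It contains $C$. Let $D_\Gamma$ be the region between $\Gamma$ and $\Sigma$, which lies on the left of $\Gamma$. Put
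$$E(\Gamma)=|\Gamma|+B\operatorname{Area}(D_\Gamma),\qquad B=2+\max_\Omega|k|.$$
Take $\gamma_i\in\cA$ with $E(\gamma_i)\to\inf_{\cA}E$, and write $D_i=D_{\gamma_i}$. The lengths $|\gamma_i|$ are bounded above. They are bounded away from zero because $C$ is not null-homotopic. Parametrize each $\gamma_i$ at constant speed on $\R/\Z$. A subsequence converges uniformly to a Lipschitz closed curve $\gamma$, homotopic to $C$. We define $h_\gamma=P_\gamma-2\pi n(C)$, so that $h_{\gamma_i}\to h_\gamma$.

We need a uniform estimate. Suppose a subsurface of $\Omega$ is bounded by at least one component of $\Sigma$ and by one further curve $\Gamma$, of length at most $L_0$, with the subsurface on its left. Then there is $\epsilon>0$, depending only on $L_0$ and the data, such that at every base point
\begin{equation}
\label{eqn_uniform}
h_\Gamma(\ph)\geq\ph+\epsilon\quad\text{for some }\ph.
\end{equation}
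To see this, apply Lemma \ref{lemma_compare}(a) to a shortest arc from those components of $\Sigma$ to $\Gamma$, and use strict trapping. Then move the base point along $\Gamma$. Transport along paths of bounded length distorts distances in $\R$ by a bounded factor. Note that (\ref{eqn_uniform}) makes every point of $[\ph,\ph+\epsilon]$ a forward point.

Thus $\epsilon/2\leq\rho_\pm\leq\pi-\epsilon/2$ along $\gamma_i$. Pass to a subsequence along which $a_\pm$ and $b_\pm$ converge uniformly. Each $h^\pm_\gamma$ has two fixed points that are distinct modulo $2\pi$, and by (\ref{eqn_uniform}) it is not the identity. So $\gamma$ is hyperbolic and separated everywhere, and $\cL(\gamma)=\lim\cL(\gamma_i)\leq\cL(C)$.

The cones (\ref{eqn_cone}) are convex and have opening at most $\pi-\epsilon$. Since $\gamma_i'$ converges weakly to $\gamma'$, the limit satisfies (\ref{eqn_cone}) almost everywhere, and its speed is bounded below. Thus $\gamma$ is admissible, although it need not be simple. From now on, $u,v,w$, etc.\ refer to $\gamma$.

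Call local coordinates $(\xi,\eta)$ \emph{adapted at} $s_0$ if, at $\gamma(s_0)$, we have $\partial_\eta=e(\ph)$ for some $\ph\in(v(s_0),u(s_0))$ and the basis $(\partial_\eta,\partial_\xi)$ is positively oriented. (Near $C$, we extend $g$ slightly to define such charts.) By (\ref{eqn_cone}), on a fixed parameter interval about $s_0$ and for large $i$, the curves $\gamma_i$ and $\gamma$ are uniformly Lipschitz graphs $\eta=U_i(\xi)$ and $\eta=U(\xi)$. They are traversed with $\xi$ increasing, and $U_i\to U$ uniformly. The side of the graph of $U_i$ adjacent to $D_i$ is the lower side.

\topic{Step 2: there is room to move inward}

\begin{lemma}
\label{lemma_room}
Suppose $w(s_0)>0$, and use coordinates adapted at $s_0$. Then $\gamma(s_0)$ has a neighborhood in which, for all large $i$, every point below the graph of $U_i$ is interior to $D_i$.
\end{lemma}

\begin{proof}
Suppose not. Then, along a subsequence, there are vertical segments $\sigma_i$ crossing $D_i$, with length tending to zero, that start at points $\gamma_i(s_i)$ with $s_i\to s_0$. Each ends on $\Sigma$ or at a point $\gamma_i(s_i')$. In the latter case we may assume $s_i'\to s_0'$, and $s_0'\neq s_0$ because $\gamma_i$ is a graph near $s_0$. Note that $P_{\sigma_i}\to\id$. After passing to a further subsequence, one of three cases holds for all $i$.

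\emph{Case 1: $\sigma_i$ ends on $\Sigma$.} At that endpoint, one direction is forward for both holonomies of $\Sigma$. By Lemma \ref{lemma_compare}(a), the limiting direction lies in both $I_+(s_0)$ and $I_-(s_0)$. This contradicts $w(s_0)>0$.

\emph{Case 2: $\sigma_i$ ends on $\gamma_i$ and does not separate $D_i$.} Some closed curve in the interior of $D_i$ crosses $\sigma_i$ exactly once. Intersection with this curve, modulo 2, defines a connected double cover of $D_i$ that is trivial over the boundary. In the cover, a lift of $\sigma_i$ joins the two lifts of $\gamma_i$.

Apply Lemma \ref{lemma_compare}(a) in the cover, taking $\Gamma_1$ to be the second lift with its orientation reversed. Its holonomy is $h_{\gamma_i}^{-1}$, whose forward points fill the closure of the complement of those of $h_{\gamma_i}$. In the limit, $I_\pm(s_0)$ contains the complement of $I_\pm(s_0')$. So $\rho_\pm(s_0)+\rho_\pm(s_0')\geq\pi$ for both signs. This is impossible, since $\rho_++\rho_-$ is less than $\pi$ at $s_0$ and at most $\pi$ at $s_0'$.

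\emph{Case 3: $\sigma_i$ ends on $\gamma_i$ and separates $D_i$.} Let $\Gamma$ and $\Gamma'$ be the outer boundaries of the two pieces, where the piece bounded by $\Gamma$ contains a component of $\Sigma$. Comparing Euler characteristics gives $n(\Gamma)+n(\Gamma')=n(\gamma_i)+1$. Hence, with either end of $\sigma_i$ as base point, $h_{\gamma_i}$ equals $h_\Gamma h_{\Gamma'}+2\pi$ or $h_{\Gamma'}h_\Gamma+2\pi$. Lemma \ref{lemma_compare}(b), applied to $\Gamma'$, shows that $h_{\gamma_i}\geq h_\Gamma$ at both ends.

Now apply (\ref{eqn_uniform}) to $\Gamma$ and let $i\to\infty$. For each sign, $I_\pm(s_0)$ and $I_\pm(s_0')$ have a common interior point $\ph_\pm$ modulo $2\pi$. With the representatives (\ref{eqn_order}) we have $0<\ph_+-\ph_-<2\pi$ at both parameter values, so the direction $e(\frac12(\ph_++\ph_-))$ is the same at both. Therefore a single chart is adapted at both $s_0$ and $s_0'$.

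In this chart, the two arcs of $\gamma_i$ are disjoint graphs over a common interval, and $D_i$ is adjacent to each from below. The short arc $\sigma_i$ joins them inside $D_i$. Near one end it lies between the two graphs, and near the other end it lies below the lower graph. So it crosses the lower graph, which is a contradiction.
\end{proof}

\topic{Step 3: cutting off caps}

\begin{lemma}
\label{lemma_caps}
Suppose $w(s_0)>0$, and use coordinates adapted at $s_0$, centered at $\gamma(s_0)$. Let $\Phi$ be smooth, with $\Phi\geq U$ near $0$ and $\Phi(0)=0$. If the tangent angle of the graph of $\Phi$ at the origin lies strictly between $u(s_0)$ and $v(s_0)+\pi$, then this graph has $\kappa\leq-B$ at the origin.
\end{lemma}

\begin{proof}
Suppose $\kappa>-B$ there. Adding $\xi^4$ to $\Phi$, we may assume $\Phi>U$ for small $\xi\neq0$. Fix a small $\delta>0$. For large $i$, the component of $\{U_i>\Phi-\delta\}$ containing $0$ is a short interval. Over this interval, replace the graph of $U_i$ by that of $\Phi-\delta$.

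By Lemma \ref{lemma_room}, the new curve $\tilde\gamma_i$ is simple, avoids $\Sigma$, and is isotopic to $C$. It cuts off from $D_i$ a cap $R_i$ whose area is bounded below independently of $i$. Let $V$ be the upward unit normal field of the vertical translates of the graph of $\Phi$. Near the origin, $\operatorname{div}V+B$ is bounded below by a positive constant. The divergence theorem gives
$$|\gamma_i|\geq|\tilde\gamma_i|+\int_{R_i}\operatorname{div}V\,dA.$$
So $E(\gamma_i)-E(\tilde\gamma_i)$ is bounded below by a positive constant. This contradicts the choice of $\gamma_i$, once we know that $\tilde\gamma_i\in\cA$.

To check this, interpolate linearly between the two graphs. If $\delta$ is small and $i$ is large, all the interpolating arcs are short, so transport along them is close to the identity. The resulting closed curves are therefore hyperbolic, and along the modified arc their intervals are close to $I_\pm(s_0)$. Since $w(s_0)>0$, they are separated there. Corollary \ref{cor_monotone} gives $\cL(\tilde\gamma_i)\leq\cL(\gamma_i)\leq\cL(C)$. The hypothesis on the tangent of $\Phi$ gives (\ref{eqn_cone}) on the new arc.

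Finally, take as base point any point off the modified arc. Lemma \ref{lemma_curvature}, applied to the disk $R_i$, gives $h_{\tilde\gamma_i}\leq h_{\gamma_i}$. So the intervals $I_\pm$ at that point have only shrunk, and admissibility persists. Hence $\tilde\gamma_i\in\cA$.
\end{proof}

\topic{Step 4: the shape of the limit} Parametrize $\gamma$ by arclength. Call a function $f$ \emph{semidecreasing} if, locally, $f(s)-cs$ is nonincreasing for some constant $c$. Such a function has no upward jumps and satisfies $f(s_2)-f(s_1)\leq\int_{s_1}^{s_2}f'\,ds$.

We claim that, on $\{w>0\}$, the angle $t$ has a semidecreasing, right-continuous representative, and that
\begin{equation}
\label{eqn_turn}
t'\leq F^\pm(\ph)-1\quad\text{for all }\ph,\quad\text{almost everywhere on }\{u<t<v+\pi\}.
\end{equation}

In adapted coordinates, (\ref{eqn_cone}) says that $\alpha_1\leq U'\leq\alpha_2$ for Lipschitz functions $\alpha_1(\xi)<\alpha_2(\xi)$. Let a smooth $\Phi$ touch $U$ from above at $\xi_0$. Then $\alpha_1\leq\Phi'\leq\alpha_2$ at $\xi_0$. If $\Phi'(\xi_0)=\alpha_1(\xi_0)$, integrating $U'\geq\alpha_1$ to the right of $\xi_0$ gives $\Phi''(\xi_0)\geq-\operatorname{Lip}\alpha_1$. If $\Phi'(\xi_0)=\alpha_2(\xi_0)$, integrating $U'\leq\alpha_2$ to the left gives $\Phi''(\xi_0)\geq-\operatorname{Lip}\alpha_2$. In the remaining case, Lemma \ref{lemma_caps} bounds $\Phi''(\xi_0)$ from below.

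So $U+c\xi^2$ is locally convex for some $c$. Since $t$ decreases as $U'$ increases, $t$ is semidecreasing. At a point where $U$ is twice differentiable and $u<t<v+\pi$, apply Lemma \ref{lemma_caps} to the second order Taylor polynomial of $U$ plus a small positive quadratic. This gives $\kappa\leq-B$ there. As $t'=\kappa-\omega(T)$, the choice of $B$ yields (\ref{eqn_turn}). In particular, on any interval where $u<t<v+\pi$, the angle $t$ strictly decreases relative to each of $a_\pm$, $b_\pm$, $u$, and $v$.

Consider an interval in $\{w>0\}$ on which $t<v+\pi$. There $t-u$ is nonincreasing, because its derivative is negative almost everywhere on $\{t>u\}$ and zero almost everywhere on $\{t=u\}$. Moreover, the inequality $t<v+\pi$ persists for as long as $w>0$. Otherwise $v+\pi-t$ would tend to zero from above, as $t$ has no upward jumps. But this quantity is increasing whenever it is small and positive.

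Consequently, if $w>0$ on all of $\gamma$, periodicity forces $t\equiv u$ or $t\equiv v+\pi$. Otherwise, each component $(s_0,s_3)$ of $\{w>0\}$ has points $s_0\leq s_1\leq s_2\leq s_3$ such that
\begin{equation}
\label{eqn_shape}
\begin{cases}
t=v+\pi&\text{on }(s_0,s_1),\\
u<t<v+\pi&\text{on }(s_1,s_2),\\
t=u&\text{on }(s_2,s_3).
\end{cases}
\end{equation}

\topic{Step 5: the length of the limit} We show that $|\gamma|\leq\cL(\gamma)$, which proves Theorem \ref{thm_short}. For $t$ in the range (\ref{eqn_cone}), the definitions of $p$ and $q$ give
\begin{align*}
p\geq1&\iff t\leq t_a:=u+|\tfrac\pi2-x|=\max\left(a_-+\tfrac\pi2,\ a_+-\tfrac\pi2\right),\\
q\geq1&\iff t\geq t_b:=v+\pi-|\tfrac\pi2-y|=\min\left(b_++\tfrac\pi2,\ b_-+\tfrac{3\pi}2\right).
\end{align*}
If $t\equiv u$ then $p\geq1$, and if $t\equiv v+\pi$ then $q\geq1$. In either case (\ref{eqn_pq}) gives $|\gamma|\leq\cL(\gamma)$. So assume that $w$ vanishes somewhere.

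First, $p=1$ almost everywhere on $\{w=0\}$. Indeed, at almost every point where $a_-=b_+$, equation (\ref{eqn_transport}) gives
$$0=(b_+-a_-)'=2\cos(t-a_-).$$
There, (\ref{eqn_cone}) places $t$ in $(a_-,a_-+\pi)$. Hence $t=a_-+\frac\pi2$ and $p=1$. Similarly, at almost every point where $a_+=b_-+2\pi$, we have $\cos(t-a_+)=0$ and $t\in(a_+-\pi,a_+)$. Hence $t=a_+-\frac\pi2$, and again $p=1$.

It remains to prove that
\begin{equation}
\label{eqn_component}
\int_{s_0}^{s_3}(p-1)\,ds\geq0
\end{equation}
for each component $(s_0,s_3)$ of $\{w>0\}$. By (\ref{eqn_turn}), both $t-t_a$ and $t-t_b$ decrease on $(s_1,s_2)$. Together with (\ref{eqn_shape}), this gives points $s_1\leq s'\leq s''\leq s_2$ such that
$$t\geq t_b\text{ on }(s_0,s'),\qquad t_a<t<t_b\text{ on }(s',s''),\qquad t\leq t_a\text{ on }(s'',s_3).$$
On $(s'',s_3)$ we have $p\geq1$. On $(s_0,s')$ we have $p=q+w'\geq1+w'$. As $w(s_0)=0$, this interval contributes at least $w(s')$ to (\ref{eqn_component}). We finish by showing that $(s',s'')$ contributes at least $-w(s')$.

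Regard $w$ as a function $W(a_+,a_-,b_+,b_-)$ of four angles satisfying (\ref{eqn_order}). It is nondecreasing in $b_+$ and in $b_-$, since
$$\frac{\partial W}{\partial b_+}=\frac{\sin\frac12(a_+-b_-)}{2\sin y\,\sin\rho_+}\geq0,\qquad\frac{\partial W}{\partial b_-}=\frac{\sin\frac12(b_+-a_-)}{2\sin y\,\sin\rho_-}\geq0.$$
Let $\bar t=t-\frac\pi2$ be the angle of $\nu$. On $(s',s'')$, the condition $t_a<t<t_b$ says that
$$\bar t-\pi<b_-<a_-<\bar t<b_+<a_+<\bar t+\pi.$$
Therefore $\Psi:=W(a_+,a_-,\bar t,\bar t-\pi)$ is semidecreasing, and $0\leq\Psi\leq w$.

The identity $w'=p-q$ is pointwise: it gives the rate of change of $W$ when four angles move with the velocities (\ref{eqn_transport}). With $(\bar t,\bar t-\pi)$ in place of $(b_+,b_-)$, the value of $q$ is $1$. By (\ref{eqn_turn}), the velocities of $\bar t$ and $\bar t-\pi$ are less than those prescribed by (\ref{eqn_transport}). Since $W$ is nondecreasing in these arguments, $\Psi'\leq p-1$ almost everywhere. Thus
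$$\int_{s'}^{s''}(p-1)\,ds\geq\Psi(s''-)-\Psi(s'+)\geq-w(s').$$
This proves (\ref{eqn_component}). Summing over the components, we conclude that
$$|\gamma|\leq\int_\gamma p\,ds=\cL(\gamma)\leq\cL(C),$$
and Theorem \ref{thm_short} is proved. \qed

\begin{proof}[Proof of Theorem \ref{thm_local}]
If the components of $\Sigma$ are strictly trapped, combine Theorem \ref{thm_short} with Proposition \ref{prop_outer}.

In general, first replace $(g,k)$ by $(c^2g,ck)$ with $c>1$. The new densities satisfy $\mu-|J|\geq1-c^{-2}$, and the signs of $\theta_\pm$ are unchanged. Choose a smooth function $f$ that equals $1$ on the components of $\Sigma$ with $\theta_+\leq0$ and $-1$ on the others. Now subtract $\delta fg$ from the new $k$. For small $\delta>0$, the dominant energy condition and the hypotheses on $C$ still hold, and every component of $\Sigma$ is strictly trapped. Both $Q_\pm$ and the infimum of the lengths depend continuously on the data. The theorem follows on letting $\delta\to0$ and then $c\to1$.
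\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
On $C_r$, the quantities $\kappa-1$, $k(T,T)$, and $\tau$ are $O(r^{-d})$, and $|C_r|=2\pi r(1+o(1))$. So for large $r$, Theorem \ref{thm_local} applies to the region between $\Sigma$ and $C_r$. Also, $|\vec H|=\kappa+O(r^{-2d})$. Since $d>1$, the definitions (\ref{eqn_charges}) give
\begin{align*}
Q_\pm(C_r)&=\int_{C_r}\big(1-|\vec H|\pm\tau\big)\,ds\,\int_{C_r}\big(1+|\vec H|\pm\tau\big)\,ds\\
&=\frac\pi r\big(m\pm j+o(1)\big)\cdot4\pi r\big(1+o(1)\big).
\end{align*}
Hence $Q_\pm(C_r)\to4\pi^2(m\pm j)$. It follows that $m\pm j\geq0$ and that (\ref{eqn_main}) holds.
\end{proof}

\section{Discussion: equality and higher dimensions}
\label{sec_discussion}

Theorem \ref{thm_main} extends at once to data with additional asymptotically hyperbolic ends. One cuts them off along large coordinate circles, which are strictly trapped when $\nu$ points into the remaining surface. The inequality then holds in each end separately.

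We have not classified the data for which equality holds. Any rigidity statement can concern only an exterior region. For example, the length of one boundary geodesic of a hyperbolic pair of pants is the least length in its homotopy class, so attaching a funnel along it produces equality with two inner boundary components. Theorem \ref{thm_variation} suggests the following.

\begin{question}
Suppose $m>|j|$ and equality holds in (\ref{eqn_main}). Is there a closed curve of length $L_{\min}$ whose exterior is a spacelike hypersurface in the BTZ exterior, with the curve lying on the horizon?
\end{question}

Our proof relies on the absence of shear for curves, which is why Theorem \ref{thm_variation} holds for every normal speed. For surfaces in $3+1$ dimensions, the formula of Bray and Jauregui requires uniform area expansion, and cutting off a small cap is not such a variation. We do not know whether the time flat condition can be relaxed there to a condition that survives local inward moves.

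\section*{Appendix: Two computations}

\begin{proof}[Proof of Lemma \ref{lemma_curvature}]
Let $\vartheta^1,\vartheta^2$ be the coframe dual to $e_1,e_2$, and put $k^i=k(\cdot,e_i)$. Define 1-forms
$$X=\pm\vartheta^1-k^2,\qquad Y=\pm\vartheta^2+k^1.$$
Solutions of (\ref{eqn_transport}) are the curves in $\Omega\times\R$ annihilated by
$$\zeta=d\ph+\omega-\cos\ph\,X-\sin\ph\,Y.$$
The structure equations are $d\omega=-K\,dA$, $d\vartheta^1=\omega\wedge\vartheta^2$, and $d\vartheta^2=-\omega\wedge\vartheta^1$. Together with the symmetry of $k$, they give, for either sign,
\begin{align*}
X\wedge Y&=(1+\det k)\,dA,\\
dX-\omega\wedge Y&=(\nabla_2k_{12}-\nabla_1k_{22})\,dA=J(e_1)\,dA,\\
dY+\omega\wedge X&=(\nabla_1k_{12}-\nabla_2k_{11})\,dA=J(e_2)\,dA.
\end{align*}
Therefore
$$d\zeta=-\big(\mu+J(e(\ph))\big)\,dA+\zeta\wedge(\sin\ph\,X-\cos\ph\,Y).$$
Evaluate this on $(\partial_\lambda,\partial_s)$ along a family of solutions. The function $f=\zeta(\partial_\lambda)$ satisfies
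$$\partial_sf=(\partial_\ph F^\pm)f+\big(\mu+J(e(\ph))\big)\,dA(\partial_\lambda c,\partial_sc).$$
Since $f(0)=0$ and $f(1)=\partial_\lambda\ph(1)$, variation of constants gives (\ref{eqn_curvature}).

A smooth disk is swept out by loops based at a boundary point with $dA(\partial_\lambda c,\partial_sc)\geq0$. The integrand in (\ref{eqn_curvature}) is then nonnegative, so $P_c\geq\id$. The piecewise smooth case follows by approximating the disk from inside.
\end{proof}

\begin{proof}[Proof of (\ref{eqn_pq})]
Every trigonometric polynomial $F$ of degree one satisfies
$$\frac{F(a)-F(b)}2\,\cot\frac{a-b}2=\frac{F_\ph(a)+F_\ph(b)}2.$$
Applying this to $F^\pm$ gives
$$(\log\sin\rho_\pm)'=\tfrac12\big(F^\pm_\ph(a_\pm)+F^\pm_\ph(b_\pm)\big).$$
Next write $F^\pm=F^0\pm\cos(t-\ph)$, and apply the same identity to $F^0$. We obtain
\begin{align*}
(\log\sin x)'&=\tfrac12\big(F^0_\ph(a_+)+F^0_\ph(a_-)\big)+\cos(t-u)\cos x\cot x\\
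&=\tfrac12\big(F^+_\ph(a_+)+F^-_\ph(a_-)\big)+\cos(t-u)(\sin x+\cos x\cot x)\\
&=\tfrac12\big(F^+_\ph(a_+)+F^-_\ph(a_-)\big)+p.
\end{align*}
In the same way,
$$(\log\sin y)'=\tfrac12\big(F^+_\ph(b_+)+F^-_\ph(b_-)\big)-q.$$
These formulas combine to give $w'=p-q$. They use only the velocities of the four angles at a single point. Finally, $x$ is periodic and $\int_\gamma F^\pm_\ph(a_\pm)\,ds=\log(h^\pm)'(a_\pm)=-\ell_\pm$. Integrating the formula for $(\log\sin x)'$ therefore gives $\int_\gamma p\,ds=\cL(\gamma)$.
\end{proof}

\end{document}
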